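\documentclass[12pt, leqno]{article}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newcommand\Z{{\mathbb{Z}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Torsion in Graph Homology by Contracting an Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A theorem of Helme-Guizon, Przytycki and Rong says which
graphs have torsion in their chromatic cohomology over $\Z[x]/(x^2)$,
and gives a bidegree in which it occurs. We give a short proof,
starting from the definition. The longest part of the original
argument, the case of an even cycle, turns out to need no
computation. It follows from the case of an odd cycle by contracting
one edge.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{HR05}, L. Helme-Guizon and Y. Rong adapted the link homology
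of M.~Khovanov \cite{K00} to graphs, and obtained bigraded groups
$H^{i,j}(G)$ which categorify the chromatic polynomial. Together with
J. Przytycki, they proved in \cite{HPR06} that these groups have
torsion exactly when $G$ is loopless and has a cycle of length at
least three. If $G$ has $v$ vertices, an odd cycle produces an element
of order two in $H^{1,v-1}(G)$, and an even cycle produces one in
$H^{2,v-2}(G)$.

The odd case is easy, and the work lies in the even case. In
\cite{HPR06} it is done by writing the differential
$C^{1,v-2}\to C^{2,v-2}$ as a block matrix and counting parities in its
rows and columns, as M. Asaeda and J. Przytycki had done for links
\cite{AP04}. Later approaches give more information and use more
tools. After $H^{1,v-1}$ was computed in \cite{PPS09}, J. Przytycki and
R. Sazdanovi\'c \cite{PS14} computed $H^{2,v-2}$ by choosing a spanning
tree and analyzing the relations that come from pairs of edges.
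A. Lowrance and R. Sazdanovi\'c \cite{LS17} determined all the groups
with the help of spectral sequences. A. Banerjee, A. Chakraborty,
S. K. Das and P. Paul \cite{BCDP25} found torsion over $\Z[x]/(x^m)$
using a spanning tree model of the complex.

The purpose of this note is to deduce the even case from the two easy
parts of the theorem. Contracting an edge of an even cycle gives an odd
cycle, which carries a class of order two. Deleting the same edge gives
a path, which has no first cohomology with which to kill that class. A
commutative square turns this into a proof for any graph containing the
cycle. We never need the matrix of the differential into $C^2$, or the
cohomology of a polygon. The only parity count left is the one along an
odd cycle.

Section 2 fixes the definitions, and Section 3 proves the few standard
properties that we use. The theorem is proved in Section 4, whose last
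subsection says which ingredients come from earlier work. Section 5
shows that repeating the contraction locates torsion in greater
heights. None of the proofs relies on a result quoted from the papers
above.

\section{A review of the cochain complex}

Graphs are finite, and may have loops and multiple edges. Throughout,
$v$ is the number of vertices of $G$. For $s\subseteq E(G)$, let $[G:s]$
be the spanning subgraph with edge set $s$. An \emph{enhanced state} $S$
is such a set $s$ together with a label, $1$ or $x$, on each component
of $[G:s]$. Its \emph{height} is $|s|$, and its \emph{degree} is the
number of labels $x$. The states of height $i$ and degree $j$ form a
basis of the free abelian group $C^{i,j}(G)$.

To keep track of signs, we order $E(G)$ and regard $s$ as the exterior
product of its edges in increasing order. Listing the edges in another
order multiplies the state by the sign of the permutation. For an edge
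$f\notin s$, let $f\wedge S$ be obtained by replacing $s$ with
$f\wedge s$. If $f$ joins two different components, their labels are
multiplied in $\Z[x]/(x^2)$, so the result is $0$ when both are $x$. All
other labels are kept. The differential is
\[
dS=\sum_{f\notin s} f\wedge S ,
\]
and $H^{i,j}(G)$ denotes its cohomology. This is the complex of
\cite{HR05,HPR06}, with the same signs. We drop the index $j$ when
summing over all degrees.

If $K$ is a spanning subgraph of $G$, the states that use an edge
outside $K$ span a subcomplex, and the quotient is $C^*(K)$. We call the
quotient map \emph{restriction} and write it $c\mapsto c|_K$, both on
cochains and on cohomology.

\section{General properties}

\subsection{Deleting and contracting an edge}

Let $e$ be an edge of $G$, and let $G-e$ and $G/e$ be its deletion and
contraction. (They coincide if $e$ is a loop.) For $e\notin s$, the
components of $[G/e:s]$ correspond to those of $[G:s\cup\{e\}]$.
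Replacing $s$ by $s\wedge e$ and keeping the labels therefore defines an
injection
\[
\alpha: C^{i-1,j}(G/e)\longrightarrow C^{i,j}(G).
\]
It commutes with $d$, since $d$ adds edges on the left and $\alpha$ adds
$e$ on the right. Its image is spanned by the states containing $e$, so
it is the kernel of the restriction to $G-e$. We obtain the exact
sequence of \cite{HR05},
\begin{equation}\label{les}
\cdots\to H^{i-1}(G-e)\xrightarrow{\partial} H^{i-1}(G/e)
\xrightarrow{\alpha} H^{i}(G)\to H^{i}(G-e)\xrightarrow{\partial}\cdots ,
\end{equation}
in which all maps preserve the degree $j$.

Let $\mu:C^i(G-e)\to C^i(G/e)$ be the map that identifies the ends of
$e$, multiplying labels if two components merge. A cocycle
$c\in C^i(G-e)$, viewed as a cochain of $G$, has coboundary
$e\wedge c=(-1)^i\alpha(\mu c)$. Hence $\partial[c]=(-1)^i[\mu c]$.

Finally, if $K$ is a spanning subgraph containing $e$, then
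\begin{equation}\label{nat}
\alpha(c)|_K=\alpha(c|_{K/e})\qquad\text{for all } c\in C^*(G/e).
\end{equation}
Indeed, both sides append $e$ to a state whose edges all lie in $K$, and
send every other state to zero.

\subsection{Loops, multiple edges and forests}

The following facts are also due to \cite{HR05}.

\begin{lemma}\label{basic}\
\begin{enumerate}
\item[(a)] If $G$ has a loop, then $H^*(G)=0$.
\item[(b)] If $e$ is parallel to another edge, then the restriction
$H^*(G)\to H^*(G-e)$ is an isomorphism.
\item[(c)] If $G$ is a forest, then $H^i(G)=0$ for $i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $e$ is a loop, $\mu$ is the identity, so every $\partial$ in
(\ref{les}) is an isomorphism.

(b) The graph $G/e$ has a loop. Apply (a) and (\ref{les}).

(c) This is clear if $G$ has no edges. Otherwise, choose an edge $e$
with an end $w$ of degree one. Then $G-e$ is a copy of $G/e$ together
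with the isolated vertex $w$, and labelling $w$ by $1$ is a cochain map
which is a right inverse of $\mu$. So $\partial$ is onto, and $H^i(G)$
embeds in $H^i(G-e)$. Now use induction on the number of edges.
\end{proof}

\section{Torsion over $\Z[x]/(x^2)$}

\subsection{The theorem}

\begin{theorem}[Helme-Guizon, Przytycki and Rong \cite{HPR06}]\label{main}
The group $H^*(G)$ has torsion if and only if $G$ is loopless and has a
cycle of some length $n\geq 3$. For any such cycle, there is an element
of order two in $H^{1,v-1}(G)$ if $n$ is odd, and in $H^{2,v-2}(G)$ if
$n$ is even.
\end{theorem}

\begin{proof}
By Lemma \ref{basic}(a), we may assume that $G$ is loopless. Keeping
just one edge from each parallel class preserves $v$ and the set of
cycle lengths $n\geq3$. By Lemma \ref{basic}(b), it also preserves the
groups $H^{i,j}$. So we may assume that $G$ is simple.

If $G$ has no cycle, Lemma \ref{basic}(c) gives
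$H^*(G)=H^0(G)\subseteq C^0(G)$, which is torsion free. If $G$ has a
cycle, the required element is supplied by Lemma \ref{odd} or Lemma
\ref{even} below.
\end{proof}

\subsection{Odd cycles}

Let $G$ be loopless, with multiple edges allowed. The group
$C^{0,v-1}(G)$ has one basis state $b_u$ for each vertex $u$, in which
$u$ is labelled $1$ and the other vertices $x$. The group $C^{1,v-1}(G)$
has one basis state $a_f$ for each edge $f$, in which $s=\{f\}$ and all
labels are $x$. Since $x^2=0$, for any integers $k_u$ we have
\begin{equation}\label{incidence}
d\Big(\sum_u k_u b_u\Big)=\sum_{f=uw}(k_u+k_w)\,a_f .
\end{equation}

\begin{lemma}\label{odd}
For a loopless graph $G$, the sum $\sum_f a_f$ is a cocycle. Its class
$\tau_G\in H^{1,v-1}(G)$ satisfies $2\tau_G=0$, and $\tau_G|_K=\tau_K$
for every spanning subgraph $K$. If $G$ has an odd cycle, then
$\tau_G\neq0$.
\end{lemma}

\begin{proof}
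By (\ref{incidence}), $2\sum_f a_f=d(\sum_u b_u)$. Since $C^2(G)$ is
torsion free, it follows that $\sum_f a_f$ is a cocycle, and
$2\tau_G=0$. Restriction to $K$ discards the terms with $f\notin E(K)$,
so $\tau_G|_K=\tau_K$.

If $\tau_G=0$, there are integers $k_u$ with $k_u+k_w=1$ for every edge
$uw$. Summing over the edges of a cycle shows that its length is even.
\end{proof}

\subsection{Even cycles}

\begin{lemma}\label{even}
Let $e$ be an edge on an even cycle of a simple graph $G$. Then
$\alpha(\tau_{G/e})\in H^{2,v-2}(G)$ has order two.
\end{lemma}

\begin{proof}
Since $G$ is simple, $G/e$ is a loopless graph with $v-1$ vertices. Thus
$\tau_{G/e}\in H^{1,v-2}(G/e)$ is defined, and $2\alpha(\tau_{G/e})=0$.

Let $K$ be the spanning subgraph whose edges are those of the cycle. By
(\ref{les}) and (\ref{nat}), restriction gives a commutative diagram
with exact bottom row:
\[
\begin{CD}
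 @. H^1(G/e) @>{\alpha}>> H^2(G)\\
@. @VVV @VVV\\
H^1(K-e) @>{\partial}>> H^1(K/e) @>{\alpha}>> H^2(K).
\end{CD}
\]
As $K-e$ is a forest, $H^1(K-e)=0$, and the lower $\alpha$ is injective.
As $K/e$ has an odd cycle, $\tau_{K/e}\neq0$. Therefore
$\alpha(\tau_{G/e})|_K=\alpha(\tau_{K/e})\neq0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Connection with earlier proofs}

Lemma \ref{odd} is the odd cycle argument of \cite{AP04,HPR06}, written
without matrices. The class in Lemma \ref{even} is also, up to sign, the
one found there, and the idea of testing it on states supported in the
cycle comes from those papers. In both, its nonvanishing requires a
separate analysis of the relations among two-edge states. Our
contribution is to recognize the class as $\alpha(\tau_{G/e})$ and to
replace that analysis by the identity (\ref{nat}). The other input,
Lemma \ref{basic}(c), is needed in any case for the ``only if'' part of
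the theorem.

The map $\alpha$ has been used in related ways before. In \cite{HPR06}
it compares the cohomology of polygons of consecutive lengths, which is
essentially the bottom row of our diagram. R. Sazdanovi\'c and
D. Scofield \cite{SS18} use it to carry free classes along a sequence of
contractions. They work on the diagonal $i+j=v-1$, where $\alpha$ is
injective because the cohomology of a connected graph is thin. By
restricting to the cycle, we need injectivity only for $K$, and need to
know nothing about $H^*(G-e)$.

\section{Torsion in greater heights}

The proof of Lemma \ref{even} can be repeated for as long as the cycle
has more than three edges. The groups themselves are known from
\cite{LS17}; the point of the next statement is that their torsion can
be exhibited with no further computation.

\begin{proposition}
Let $G$ be loopless, and let $K$ be a spanning subgraph whose edges form
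a cycle of length $n\geq3$. If $1\leq i\leq n-2$ and
$i\equiv n \pmod 2$, there is a class $c\in H^{i,v-i}(G)$ with $2c=0$
and $c|_K\neq0$.
\end{proposition}

\begin{proof}
We use induction on $i$. If $i=1$, then $n$ is odd, and we take
$c=\tau_G$.

Let $i\geq2$, so that $n\geq4$. Deleting suitable parallel edges outside
$K$, we may assume by Lemma \ref{basic}(b) that $G$ is simple. Choose an
edge $e$ of $K$. Then $G/e$ is loopless, and the edges of $K/e$ form a
cycle of length $n-1$. By induction there is a class
$c'\in H^{i-1,v-i}(G/e)$ with $2c'=0$ and $c'|_{K/e}\neq0$. Put
$c=\alpha(c')$. Then $2c=0$. By (\ref{nat}), $c|_K=\alpha(c'|_{K/e})$,
and this is nonzero by (\ref{les}), since $H^{i-1}(K-e)=0$.
\end{proof}

When $G$ is itself a polygon, these are all the bidegrees that contain
torsion \cite{HR05}, so the range of $i$ cannot be enlarged.

\end{document}
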